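# A short proof of the Aubert–Michel–Rouquier conjecture on the finite Howe correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pan's description of the Howe correspondence of unipotent characters for $(\mathrm{Sp}_{2n}(q),\mathrm O^\pm_{2n'}(q))$, for every odd $q$. Kudla's formula gives two translation laws for the generating function of the multiplicities. These laws, together with the nonnegativity of multiplicities, reduce the theorem to the vanishing of three multiplicities in relative rank at most one. That vanishing follows from Schur orthogonality.

## 1. Introduction

Let $q$ be odd and $\epsilon=\pm1$. Write $m(\pi,\pi')$ for the multiplicity of $\pi\otimes\pi'$ in the Weil representation $\omega$ of $\mathrm{Sp}_{2n}(q)\times \mathrm O^\epsilon_{2n'}(q)$. Normalizations are fixed in §2.

Lusztig labels the unipotent representations of these groups by symbols. A symbol $\Lambda$ is determined by its defect $d$ and its bipartition $\Upsilon(\Lambda)=(\lambda,\mu)$, obtained by subtracting $(\dots,2,1,0)$ from each row. Its rank is $\lfloor d^2/4\rfloor+|\lambda|+|\mu|$. We write $\rho_d(\lambda,\mu)$ for $\rho_\Lambda$. As in [P], we have $d\equiv1,0,2\pmod 4$ for $\mathrm{Sp},\mathrm O^+,\mathrm O^-$ respectively.

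Write $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip, that is, if $\lambda^T_i-1\le\mu^T_i\le\lambda^T_i$ for all $i$.

**Theorem.** *Let $\rho_d(\lambda,\mu)$ and $\rho_{d'}(\lambda',\mu')$ be unipotent representations of $\mathrm{Sp}_{2n}(q)$ and $\mathrm O^\epsilon_{2n'}(q)$. Their tensor product has multiplicity $1$ in $\omega$ if $d+d'=\epsilon$ and*

$$
\begin{cases}\mu\prec\lambda'\ \text{ and }\ \mu'\prec\lambda&(\epsilon=+1),\\ \lambda'\prec\mu\ \text{ and }\ \lambda\prec\mu'&(\epsilon=-1).\end{cases}
$$

*Otherwise it has multiplicity $0$.*

In the notation of [P], this is the identity $\omega_{\mathbf G,\mathbf G',1}=\sum_{(\Lambda,\Lambda')\in\mathcal B_{\mathbf G,\mathbf G'}}\rho_\Lambda\otimes\rho_{\Lambda'}$.

### Previous work

Adams and Moy [AM] treated cuspidal unipotent representations. Building on this, Aubert, Michel and Rouquier conjectured the theorem [AMR, Conjecture 3.11]. It has since been approached in several ways; see also the survey [A].

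- Pan [P] gave the first proof. It starts from a decomposition of the uniform projection of $\omega$, proved in a separate paper. It then solves linear equations coming from Lusztig's cells, and removes a sign ambiguity by an induction on symbols.
- Ma, Qiu and Zou [MQZ] gave the most direct earlier proof known to us, and theirs covers all type I dual pairs. They compute the action of the Hecke algebra generators on a multiplicity space, construct a generic Hecke bimodule, identify its specialization at $1$, and apply Tits' deformation theorem.
- Kriz [Kr] decomposes the whole Weil representation using the stable ranges and interpolated tensor categories.
- Ma, Qiu, Yun and Zou [MQYZ] describe the unipotent principal series case geometrically, in terms of the Springer correspondence.

### What is new

The theorem is Pan's, and the contribution here is the proof. The new observation is that Kudla's formula and nonnegativity determine the correspondence between two Harish-Chandra series once the cuspidal multiplicity and three zeros are known. All three zeros come from one application of Schur orthogonality (Lemma 2).

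We need no uniform projection, no cells, no case analysis of symbols, and no construction or deformation of a Hecke bimodule. Multiplicity one is part of the conclusion.

The inputs, all older than the conjecture, are the Harish-Chandra theory of unipotent representations, the mixed model of $\omega$, and the cuspidal case from [AM]. The last of these is already needed to fix the labels in the statement. An optional appendix derives it from our two lemmas and the classical first occurrence theorem. Thus the uniform projection is not needed even indirectly, and no lower bound on $q$ enters.

## 2. Standard facts

### 2.1. Notation

A *space* is an even-dimensional nondegenerate symplectic or quadratic space $V$ over $\mathbb F_q$, with isometry group $G=G(V)$. For a totally isotropic subspace $X$ of dimension $k$, write $V=X\oplus V_0\oplus X^*$. The stabilizer of $X$ is
$$P=(\mathrm{GL}(X)\times G_0)N,$$
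where $G_0=G(V_0)$ and $N$ consists of the isometries acting trivially on $X$ and on $X^\perp/X$.

Put $\eta\rtimes\pi=\mathrm{Ind}_P^G(\eta\otimes\pi)$. We use $\times$ for parabolic induction between general linear groups, and $1_k$ for the trivial representation of $\mathrm{GL}_k(q)$. A representation of $G$ is *cuspidal* if, for every $X\neq0$, it has no nonzero $N$-fixed vector.

If $k=1$, then $N$ acts simply transitively on the isotropic lines not orthogonal to $X$, and
$$|N|=q^{\dim V_0+1}\quad(V\text{ symplectic}),\qquad |N|=q^{\dim V_0}\quad(V\text{ quadratic}).\tag{1}$$

### 2.2. Symmetric functions

We use formal series of symmetric functions over $\mathbb Q$ in several alphabets [M, Ch. I]. Substitutions are defined on power sums by $p_r[x\pm y]=p_r[x]\pm p_r[y]$ and $p_r[xy]=p_r[x]p_r[y]$. Let $s_\nu$ be the Schur functions, and put $H[x]=\exp\sum_{r\ge1}p_r[x]/r=\sum_{k\ge0}s_{(k)}[x]$. Then
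$$H[x+y]=H[x]H[y],\qquad H[xy]=\sum_\nu s_\nu[x]s_\nu[y],\qquad H[x]s_\beta[x]=\sum_{\alpha:\ \beta\prec\alpha}s_\alpha[x].$$
The last two formulas are those of Cauchy and Pieri.

For a bipartition $a=(\alpha,\beta)$, put $S_a[x,y]=s_\alpha[x]s_\beta[y]$. Write $\langle S_a,f\rangle$ for the coefficient of $S_a$ in $f$, and similarly for $s_\nu$. Taking the coefficient of $S_c[u,v]$ in $H[(x+z)u+(y+z)v]=H[z(u+v)]\,H[xu+yv]$ gives
$$S_c[x+z,y+z]=\sum_{\nu,a}\big\langle S_c,\,s_\nu[x+y]S_a\big\rangle\, s_\nu[z]\,S_a[x,y].\tag{2}$$

### 2.3. Unipotent representations

The unipotent representations $\eta_\nu$ of the general linear groups are self-dual, and $\eta_{(k)}=1_k$. The map $\eta_\nu\mapsto s_\nu$ turns $\times$ into multiplication.

For symplectic and orthogonal groups we use three facts. See [L, Theorem 8.2] and [C, §§13.7–13.8], and [AMR, §3] for the full orthogonal groups. We write $\square$ for the partition $(1)$.

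**(U1)** The unipotent cuspidal representations are the $\sigma_d=\rho_d(\emptyset,\emptyset)$. The $\rho_d(\lambda,\mu)$ are the constituents of the representations $1_1\rtimes\cdots\rtimes1_1\rtimes\sigma_d$, and we call them the *series* $d$. If a member of the series $d$ occurs in $\eta\rtimes\pi$, with $\eta$ and $\pi$ irreducible, then $\eta$ is unipotent and $\pi$ is in the series $d$.

**(U2)** Under $\rho_d(\lambda,\mu)\mapsto s_\lambda[x]s_\mu[y]$, the operation $\eta_\nu\rtimes(-)$ is multiplication by $s_\nu[x+y]$.

**(U3)** $\dim\rho_d(\emptyset,\square)=q^d\dim\rho_d(\square,\emptyset)$.

Fact (U2) is the Howlett–Lehrer comparison theorem [HL], combined with the usual induction rule for Weyl groups of type $B$ [GP, §6.1]. Fact (U3) expresses that the Hecke algebra of the series has parameters $q^{|d|}$ and $q$. It can also be read off Lusztig's degree formula.

For orthogonal groups, $\rho_{-d'}(\mu,\lambda)=\rho_{d'}(\lambda,\mu)\otimes\det$, and a convention must say which is which. Facts (U1)–(U3) hold for either choice. We follow [P, §6.1]. First, $\rho_0(\square,\emptyset)$ is the trivial character of $\mathrm O_2^+$. Second, the $\sigma_{\pm d'}$ are named so that the theorem of Adams and Moy [AM, Theorem 5.2] takes the following form, which is also proved in the appendix.

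**(C)** For $\sigma_d$ on a symplectic group and $\sigma_{d'}$ on a group $\mathrm O^\epsilon$, the multiplicity $m(\sigma_d,\sigma_{d'})$ is $1$ if $d+d'=\epsilon$, and $0$ otherwise.

### 2.4. The Weil representation

Let $V,V'$ be spaces of opposite types, **in either order**, and put $G'=G(V')$. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Let $\omega_{V,V'}$ be the pullback to $G\times G'$ of the Weil representation of $\mathrm{Sp}(V\otimes V')$, normalized so that the orthogonal group acts by permutations in the Schrödinger model. We extend $m$ bilinearly and allow its arguments in either order.

Explicitly, we twist Gérardin's representation [G] by $\det^{n(q-1)/2}$ on the orthogonal factor, where $2n$ is the dimension of the symplectic space. This is the normalization of [MQZ], and the one in which the restriction formula used in [P, §6] holds. For the untwisted representation, transpose the orthogonal symbol in the theorem when $n(q-1)/2$ is odd.

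For $X\subset V$ as in §2.1, put $\omega_0=\omega_{V_0,V'}$. The *mixed model* ([Ku], [MVW, Ch. 2]) realizes $\omega_{V,V'}$ unitarily on the functions $f:\mathrm{Hom}(X,V')\to\omega_0$, with the following properties.

**(M1)** An element $(h,g_0,g')\in \mathrm{GL}(X)\times G_0\times G'$ sends $f$ to the function $T\mapsto\omega_0(g_0,g')f(g'^{-1}Th)$.

**(M2)** The group $N$ acts on each value $f(T)$ separately. Its subgroup $Z$ fixing $X^\perp$ pointwise acts on $f(T)$ by a character, which is trivial exactly when $T(X)$ is totally isotropic. In that case $N/Z\cong V_0\otimes X$ acts through the map $1\otimes T$ onto the subgroup $V_0\otimes T(X)$ of the Heisenberg group of $V_0\otimes V'$.

**(M3)** The vectors fixed by the subgroup $X\otimes V'$ of the Heisenberg group of $V\otimes V'$ are the functions supported at $0$. They form a copy of $\omega_0$ on which $\mathrm{GL}(X)N$ acts trivially.

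**(M4)** Suppose $\dim X=1$, with dual basis vectors $e\in X$ and $e^*\in X^*$. Let $w\in G$ fix $V_0$ pointwise and send $e\mapsto e^*\mapsto\pm e$. Identifying $\mathrm{Hom}(X,V')$ with $V'$, we have
$$(wf)(T)=\gamma\sum_{S\in V'}\psi(\pm\langle S,T\rangle)f(S),\qquad |\gamma|^2=1/|V'|.$$
If $V'$ is quadratic of type $\epsilon$, then $\gamma=\epsilon|V'|^{-1/2}$. This sign is used only in the appendix.

No quadratic character appears in (M1), because $\dim V'$ is even and because of our normalization.

## 3. Two lemmas

Both lemmas hold with $V,V'$ in either order. The first is Kudla's formula for the Jacquet module ([Ku], [MVW, Ch. 3]). We include its proof, which is short over a finite field.

**Lemma 1.** *For irreducible representations $\eta,\pi,\pi'$ of $\mathrm{GL}_k(q),G_0,G'$,*
$$m(\eta\rtimes\pi,\pi')=\sum_{i,\kappa,\pi_0'}\langle\eta,\,1_{k-i}\times\kappa^\vee\rangle\,\langle\pi',\,\kappa\rtimes\pi'_0\rangle\; m(\pi,\pi'_0).$$
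*Here $i\le k$ runs over the dimensions of totally isotropic subspaces $Y\subset V'$, while $\kappa\in\mathrm{Irr}\,\mathrm{GL}_i(q)$ and $\pi_0'\in\mathrm{Irr}\,G(Y^\perp/Y)$.*

*Proof.* By Frobenius reciprocity, the left side is the multiplicity of $\eta\otimes\pi\otimes\pi'$ in $\omega^N$. By (M2), a function $f$ is $N$-fixed exactly when it is supported on the maps $T$ with totally isotropic image $Y$, and each $f(T)$ is fixed by $V_0\otimes Y$. By (M3), applied to $\omega_0$ and $Y\subset V'$, this fixed space is $\omega_{V_0,Y^\perp/Y}$.

Grouping the maps $T$ by their kernel $K$ and image $Y$, we obtain
$$\omega^N=\bigoplus_{(K,Y)}\mathbb C[\mathrm{Iso}(X/K,Y)]\otimes\omega_{V_0,Y^\perp/Y}.$$
By Witt's theorem, $\mathrm{GL}(X)\times G'$ is transitive on the pairs with $\dim X/K=\dim Y=i$. So the part of rank $i$ is induced from a single summand. The stabilizer of $(K,Y)$ acts on that summand through $\mathrm{GL}(X/K)\times\mathrm{GL}(Y)\times G(Y^\perp/Y)$. Since $\mathbb C[\mathrm{Iso}(X/K,Y)]=\bigoplus_\kappa\kappa^\vee\otimes\kappa$, the formula follows. ∎

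The second lemma uses the classical computation of a degree from a spherical function. It is an elementary rank one counterpart of the relation between Hecke parameters and first occurrence in [MQZ]. Note that $\tau$ need not be cuspidal.

**Lemma 2.** *Let $\dim X=1$. Let $\sigma$ be an irreducible cuspidal representation of $G_0$ such that $1_1\rtimes\sigma=\pi_1\oplus\pi_2$, with $\pi_1,\pi_2$ irreducible. Suppose that $\tau\in\mathrm{Irr}\,G'$ satisfies $m(\sigma,\tau)>0$ and $m(\pi_2,\tau)=0$. Then*
$$\frac{\dim\pi_2}{\dim\pi_1}=\frac{|N|}{|V'|}.$$

*Proof.* Inflate $\sigma$ to $P$. By (M3), the $\tau$-isotypic part of $\omega$ contains a $P$-stable space $E\cong\sigma$ of functions supported at $0$. The $G$-span of $E$ is a nonzero quotient of $1_1\rtimes\sigma$. It does not contain $\pi_2$, so it is $\pi_1$.

Let $\mathrm{pr}$ be the orthogonal projection onto $E$, and put $\phi(g)=\mathrm{pr}\circ\omega(g)|_E$ for $g\in G$. Then $\phi(pgp')=\sigma(p)\phi(g)\sigma(p')$ for $p,p'\in P$. There are three kinds of elements $g$.

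- *$gX=X$.* Then $g\in P$, and $\phi(g)$ is unitary.
- *$gX$ is not orthogonal to $X$.* These elements form $PwP$, which has size $|P||N|$. Since the functions in $E$ are supported at $0$, (M4) gives $\phi(w)=\gamma\cdot\mathrm{id}_E$.
- *$gX\subset X^\perp$ and $gX\ne X$.* Multiplying $g$ on the left by an element of $N$, we may assume $gX\subset V_0$. Let $U$ be the unipotent radical of the stabilizer of $gX$ in $G_0$. Then $g^{-1}Ug\subset N$, so $\sigma(u)\phi(g)=\phi(g\cdot g^{-1}ug)=\phi(g)$ for all $u\in U$. As $\sigma$ is cuspidal, $\phi(g)=0$.

Schur orthogonality for $\pi_1$ now gives, for the Hilbert–Schmidt norm,
$$\frac{|G|(\dim\sigma)^2}{\dim\pi_1}=\sum_{g\in G}\|\phi(g)\|^2=|P|\,\dim\sigma\,\big(1+|N||\gamma|^2\big).$$
Since $[G:P]\dim\sigma=\dim\pi_1+\dim\pi_2$ and $|\gamma|^2=1/|V'|$, this is the assertion. ∎

## 4. Proof of the theorem

Fix a symplectic series $d$ and a series $d'$ for the groups $\mathrm O^\epsilon$. To treat both signs together, put
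$$\pi_{(\alpha,\beta)}=\begin{cases}\rho_d(\alpha,\beta)&(\epsilon=+1),\\ \rho_d(\beta,\alpha)&(\epsilon=-1),\end{cases}$$
and define $\pi'_{(\alpha,\beta)}$ from $\rho_{d'}$ in the same way. This relabelling does not affect (U2). Write $m(a,b)=m(\pi_a,\pi'_b)$, and sum over all pairs of bipartitions to form
$$\Omega[x,y;x',y']=\sum_{a,b}m(a,b)\,S_a[x,y]\,S_b[x',y'].$$

Put $\sigma=\sigma_d$ and $\sigma'=\sigma_{d'}$. The Cauchy and Pieri formulas give
$$H[x+xy']\,H[x'+x'y]=\sum_{\beta'\prec\alpha,\ \beta\prec\alpha'}S_{(\alpha,\beta)}[x,y]\,S_{(\alpha',\beta')}[x',y'].$$
In view of (C), the theorem is therefore equivalent to
$$\Omega=m(\sigma,\sigma')\,H[x+x'+xy'+x'y].\tag{3}$$

### Step 1. Two translation laws

Apply Lemma 1 to $\eta_\nu$, $\pi_a$ and $\pi'_b$. By (U1), only terms with $\kappa=\eta_\theta$ and $\pi_0'=\pi'_{b_0}$ contribute, for a partition $\theta$ and a bipartition $b_0$. By (U2), the lemma reads
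$$\sum_c\big\langle S_c,\,s_\nu[x+y]S_a\big\rangle\, m(c,b)=\sum_{\theta,b_0}\langle s_\nu,Hs_\theta\rangle\,\big\langle S_b,\,s_\theta[x+y]S_{b_0}\big\rangle\, m(a,b_0).\tag{4}$$

Multiply by $s_\nu[z]S_a[x,y]S_b[x',y']$ and sum over $\nu,a,b$. By (2), the left side becomes $\Omega[x+z,y+z;x',y']$. The right side becomes $\sum_\theta H[z]s_\theta[z]s_\theta[x'+y']\,\Omega$. This proves the first of the following identities, and exchanging the two groups proves the second:
$$
\begin{aligned}
\Omega[x+z,y+z;x',y']&=H[z+zx'+zy']\;\Omega[x,y;x',y'],\\
\Omega[x,y;x'+z,y'+z]&=H[z+zx+zy]\;\Omega[x,y;x',y'].
\end{aligned}\tag{5}
$$

We also record the case $\nu=\square$ of (4), and its mirror image:
$$\sum_{a^+}m(a^+,b)=m(a,b)+\sum_{b^-}m(a,b^-),\qquad \sum_{b^+}m(a,b^+)=m(a,b)+\sum_{a^-}m(a^-,b).\tag{6}$$
A superscript $+$ or $-$ ranges over the bipartitions obtained by adding or removing one box.

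### Step 2. Three zeros

Put $A=\pi_{(\square,\emptyset)}$ and $B=\pi_{(\emptyset,\square)}$, and define $A',B'$ likewise. By (U2) and (U3), we have $1_1\rtimes\sigma=A\oplus B$ and $1_1\rtimes\sigma'=A'\oplus B'$, with
$$\dim B/\dim A=q^{\epsilon d},\qquad \dim B'/\dim A'=q^{\epsilon d'}.\tag{7}$$
We claim that
$$m(B,\sigma')=m(\sigma,B')=m(B,B')=0.\tag{8}$$

Three instances of (6) are
$$
\begin{aligned}
m(A,\sigma')+m(B,\sigma')&=m(\sigma,\sigma'),\\
m(\sigma,A')+m(\sigma,B')&=m(\sigma,\sigma'),\\
m(A,B')+m(B,B')&=m(\sigma,B')+m(\sigma,\sigma').
\end{aligned}\tag{9}
$$
If $m(\sigma,\sigma')=0$, these give (8) at once. So by (C) we may assume that $m(\sigma,\sigma')=1$ and $d+d'=\epsilon$.

The groups of $\sigma$ and $\sigma'$ are the isometry groups of spaces of dimensions $(d^2-1)/2$ and $d'^2/2$. Consider Lemma 2 for the cuspidal representation $\sigma$ with $\tau=\sigma'$, and then with their roles exchanged. By (1), the ratio $|N|/|V'|$ in the two cases is
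$$q^{(d^2+1-d'^2)/2}=q^{\epsilon d}\qquad\text{and}\qquad q^{(d'^2+1-d^2)/2}=q^{\epsilon d'}.$$

*First zero.* If $m(A,\sigma')=0$, Lemma 2 gives $\dim A/\dim B=q^{\epsilon d}$. This contradicts (7), because $d\neq0$. So (9) gives $m(A,\sigma')=1$ and $m(B,\sigma')=0$.

*Second zero.* If $d'\ne0$, the same argument gives $m(\sigma,B')=0$. If $d'=0$, then $d=1$ and the dual pair in question is $(\mathrm{Sp}_0,\mathrm O_2^+)$. Its Weil representation is trivial and $B'=\det$, so again $m(\sigma,B')=0$.

*Third zero.* Suppose $m(A,B')=0$. Since $m(A,\sigma')=1$, Lemma 2 applies to the cuspidal representation $\sigma'$ with $\tau=A$. The symplectic space is now larger by two dimensions, so the lemma gives $\dim B'/\dim A'=q^{\epsilon d'-2}$. This contradicts (7). Hence $m(A,B')\geq1$, and the last line of (9) forces $m(B,B')=0$.

### Step 3. The zeros propagate

We show that $m\big((\emptyset,\beta),(\emptyset,\beta')\big)=0$ unless $\beta=\beta'=\emptyset$, by induction on $|\beta|+|\beta'|$. If $|\beta|\le1$ and $|\beta'|\le1$, this is (8).

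If $|\beta|\ge2$, remove a box from $\beta$ to obtain $\beta_0\neq\emptyset$. Apply the first identity in (6) with $a=(\emptyset,\beta_0)$ and $b=(\emptyset,\beta')$. Its right side vanishes by induction. Its left side is a sum of nonnegative terms, one of which is the multiplicity in question. If $|\beta'|\ge2$, use the second identity in the same way.

Setting $x=0$ kills $S_{(\alpha,\beta)}[x,y]$ whenever $\alpha\ne\emptyset$. So we have shown that
$$\Omega[0,y;0,y']=m(\sigma,\sigma').\tag{10}$$

### Step 4. Conclusion

Use the first law in (5) with $z=-x$, then the second with $z=-x'$, and finally (10):
$$
\begin{aligned}
\Omega[x,y;x',y']&=H[x+xx'+xy']\;\Omega[0,y-x;x',y']\\
&=H[x+xx'+xy']\;H[x'+x'(y-x)]\;\Omega[0,y-x;0,y'-x']\\
&=m(\sigma,\sigma')\,H[x+x'+xy'+x'y].
\end{aligned}
$$
This is (3), and the theorem is proved. ∎

## Appendix. The cuspidal case for every odd $q$

The proof of (C) in [AM] uses Srinivasan's formula for the uniform projection of $\omega$, which is often quoted only for large $q$ (as in [LW]). Here we deduce (C) from Lemmas 1 and 2, neither of which used it.

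Call two irreducible cuspidal representations *partners* if $m(\sigma,\sigma')\ne0$. We use the classical first occurrence theorem ([Ku], [MVW, Ch. 3, IV]; the finite field statement is recalled in [LW, §3]). It says that an irreducible cuspidal representation has a nonzero lift to each Witt tower of the opposite type, that the first such lift is irreducible and cuspidal, and that later lifts have no cuspidal constituent. Thus it has exactly one partner in each such tower, with multiplicity $1$. There is one symplectic tower, and there are two even orthogonal towers.

For any irreducible cuspidal $\sigma$, the representation $1_1\rtimes\sigma$ is a sum of two inequivalent irreducibles $\pi_1,\pi_2$. Indeed, in Mackey's formula for its endomorphism algebra, $P$ and $PwP$ each contribute one dimension. The other double cosets contribute nothing, as in the proof of Lemma 2. Put
$$j(\sigma)=\big|\log_q(\dim\pi_2/\dim\pi_1)\big|.$$

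Let $\sigma,\sigma'$ be partners on $\mathrm{Sp}_{2n}$ and $\mathrm O^\pm_{2n'}$, and put $t=n-n'$. Lemma 1 gives $m(1_1\rtimes\sigma,\sigma')=m(\sigma,1_1\rtimes\sigma')=1$. So Lemma 2 applies on both sides, and gives $j(\sigma)=|2t+1|$ and $j(\sigma')=|2t|$. Consequently
$$|j(\sigma)-j(\sigma')|=1,\qquad n-\lfloor j(\sigma)^2/4\rfloor=n'-\lfloor j(\sigma')^2/4\rfloor.\tag{11}$$

For an integer $j\ge0$, put $r=\lfloor j^2/4\rfloor$. Let $\mathcal C_j$ be the set of irreducible cuspidal $\sigma$ with $j(\sigma)=j$, on $\mathrm{Sp}_{2r}$ if $j$ is odd and on either of $\mathrm O^\pm_{2r}$ if $j$ is even. By (U3), $\sigma_d\in\mathcal C_{|d|}$. By (11), every partner of a member of $\mathcal C_j$ lies in $\mathcal C_{j-1}$ or $\mathcal C_{j+1}$.

In the proof of Lemma 2, the scalar $\phi(w)=\gamma$ depends only on $\sigma$ and $\pi_1$, because $\pi_1|_P$ contains $\sigma$ exactly once. When $j(\sigma)>0$, the lemma also shows that $\pi_1$ is determined by $\sigma$ and $\dim V'$. This has two consequences.

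- If $j$ is odd, the two partners of $\sigma\in\mathcal C_j$ have different ranks. Otherwise they would give the same $\pi_1$, but opposite values of $\gamma$ by (M4).
- If $j>0$ is even, the partners of $\sigma\in\mathcal C_j$ and of $\sigma\otimes\det$ have different ranks. Otherwise $\pi_1$ and $\pi_1\otimes\det$ would give the same nonzero scalar $\gamma$, although $\det w=-1$.

Let $\overline{\mathcal C}_j$ be $\mathcal C_j$ modulo twisting by $\det$. We have shown that, for $j\ge1$, each element of $\overline{\mathcal C}_j$ is partnered with exactly one element of $\overline{\mathcal C}_{j-1}$ and exactly one of $\overline{\mathcal C}_{j+1}$. The sets $\mathcal C_0$ and $\mathcal C_1$ are singletons, since their groups are trivial. Hence every $\overline{\mathcal C}_j$ is a singleton, and $\mathcal C_j=\{\sigma_d:|d|=j\}$.

The partner of $\sigma_0$ is $\sigma_1$. For even $j>0$, put $\epsilon=(-1)^{j/2}$. Then $\mathcal C_{j-1}\cup\mathcal C_{j+1}=\{\sigma_{\epsilon-j},\sigma_{\epsilon+j}\}$, and these two representations are the partners of the two members of $\mathcal C_j$. Naming those members $\sigma_j$ and $\sigma_{-j}$ respectively gives (C). ∎

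## References

[A] A.-M. Aubert, *The theta correspondence over finite fields*, arXiv:2603.25658.

[AM] J. Adams and A. Moy, *Unipotent representations and reductive dual pairs over finite fields*, Trans. Amer. Math. Soc. 340 (1993), 309–321.

[AMR] A.-M. Aubert, J. Michel and R. Rouquier, *Correspondance de Howe pour les groupes réductifs sur les corps finis*, Duke Math. J. 83 (1996), 353–397.

[C] R. W. Carter, *Finite Groups of Lie Type: Conjugacy Classes and Complex Characters*, Wiley, 1985.

[G] P. Gérardin, *Weil representations associated to finite fields*, J. Algebra 46 (1977), 54–101.

[GP] M. Geck and G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

[HL] R. B. Howlett and G. I. Lehrer, *Representations of generic algebras and finite groups of Lie type*, Trans. Amer. Math. Soc. 280 (1983), 753–779.

[Kr] S. Kriz, *Howe duality over finite fields I: The two stable ranges*, arXiv:2412.15346; *III: Full computation and the Gurevich–Howe conjectures*, arXiv:2506.22986.

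[Ku] S. S. Kudla, *On the local theta-correspondence*, Invent. Math. 83 (1986), 229–255.

[L] G. Lusztig, *Irreducible representations of finite classical groups*, Invent. Math. 43 (1977), 125–175.

[LW] D. Liu and Z. Wang, *Remarks on the theta correspondence over finite fields*, Pacific J. Math. 306 (2020), 587–609.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[MQYZ] J.-J. Ma, C. Qiu, Z. Yun and J. Zou, *Theta correspondence and Springer correspondence*, arXiv:2512.13020.

[MQZ] J.-J. Ma, C. Qiu and J. Zou, *Generic Hecke algebra and theta correspondence over finite fields*, arXiv:2208.00431.

[MVW] C. Mœglin, M.-F. Vignéras and J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291, Springer, 1987.

[P] S.-Y. Pan, *Howe correspondence of unipotent characters for a finite symplectic/even-orthogonal dual pair*, Amer. J. Math. 146 (2024); arXiv:1901.00623.
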